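\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\fp}{\hat\pi_1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}\medskip}

\begin{document}
\title[$4$-manifolds with an injective circle action]{The classification of $4$-manifolds with an injective circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S15, Secondary 57K40, 57K41}

\begin{abstract}
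We classify, up to diffeomorphism and up to homeomorphism, the closed oriented $4$-manifolds which carry a fixed-point free $\s^1$-action and whose fundamental group has infinite center. The complete invariant is the fundamental group of the frame bundle, together with explicit data on the subgroups coming from the irreducible factors. The two classifications differ by one $\Z_2$ for each factor which is a mapping torus of a metacyclic prism manifold. Hence a homeomorphism class contains at most $2^k$ diffeomorphism classes of such manifolds, where $k$ is determined by the fundamental group, and this bound is attained for every $k$. This settles a question of W.~Chen. The proof rests on a unique decomposition theorem for sums along $\s^1\times\s^2$, and on an orientation of a real Dirac determinant line which is supplied by the Seiberg-Witten equations.
\end{abstract}
\maketitle

\section{Introduction}

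Fintushel \cite{F} classified circle actions on oriented $4$-manifolds up to equivariant diffeomorphism by means of their weighted orbit spaces. Deciding when the underlying manifolds of two actions are diffeomorphic is a separate problem, because one manifold may carry actions with quite different orbit spaces (cf. Pao \cite{Pao}). In the simply connected case it was reduced in \cite{F} to the Poincar\'e conjecture. At the other extreme are the {\it injective} actions, those whose principal orbits have infinite order in the fundamental group. About these, W.~Chen \cite{Ch} proved the following.

\begin{itemize}
\item A $4$-manifold with a fixed-point free $\s^1$-action has an injective one if and only if its fundamental group has infinite center.
\item An injective $\s^1$-four-manifold has a {\it fiber-sum decomposition}, along copies of $\s^1\times\s^2$, into factors whose orbit spaces are irreducible $3$-orbifolds. The aspherical factors are determined by their fundamental groups.
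\item Only finitely many injective $\s^1$-four-manifolds share a given fundamental group.
\end{itemize}

Chen asked whether two such manifolds must be diffeomorphic if they are homeomorphic \cite[Question 1.8(1)]{Ch}. In this paper we classify them completely in both categories (Theorem 1.4). We first state what the classification says about his question. All $\s^1$-four-manifolds are closed, connected, oriented and smooth, and all actions are smooth and effective.

\begin{theorem}
Let $X$ be an injective $\s^1$-four-manifold. Let $k$ be the number of conjugacy classes of maximal finite subgroups of $\pi_1(X)$ which are non-cyclic and have a cyclic Sylow $2$-subgroup. Then, up to diffeomorphism, at most $2^k$ injective $\s^1$-four-manifolds are homeomorphic to $X$. For every $k$ this bound is attained.
\end{theorem}

Thus the answer is affirmative when $k=0$, for instance when $\pi_1(X)$ is torsion-free. In general it is negative, even for free actions. Write $D^*_{4n}=\langle e^{\pi i/n},j\rangle\subset\s^3$ for the binary dihedral group.

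\begin{theorem}
Let $M=\s^3/D^*_{12}$. For $q=1,5$, let $X^q$ be the principal $\s^1$-bundle over $M\# L(8,q)$ whose Euler class is zero on $M$ and has order $2$ on $L(8,q)$. Then $X^1$ and $X^5$ are homeomorphic but not diffeomorphic.
\end{theorem}

The classification is in terms of the {\it framed fundamental group} $\fp(X)$, by which we mean the fundamental group of the oriented frame bundle. For our manifolds it is a central extension of $\pi_1(X)$ by a group $\{1,\varepsilon\}$ of order $2$. Isomorphisms of framed fundamental groups are always required to preserve $\varepsilon$. Homeomorphisms are orientation-preserving unless we say otherwise, and they induce such isomorphisms, up to conjugation. If $G=\pi_1(X)$, we write $\hat H\subset\fp(X)$ for the preimage of a subgroup $H\subset G$, and $\hat g$ for a lift of $g\in G$.

An irreducible factor is either aspherical or {\it elliptic}, that is, of the form $(\s^3\times\R)/G$, where $G$ acts on $\s^3$ through a finite subgroup of $SO(4)$ and on $\R$ through a surjection $\lambda:G\to\Z$. In the elliptic case $\Gamma=\ker\lambda$ is the torsion subgroup of $G$, and the action on $\s^3$ lifts to the {\it holonomy}
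$$
\rho=(\rho_L,\rho_R):\hat G\to \Spin(4)=\s^3\times\s^3,\qquad \rho(\varepsilon)=(-1,-1).
$$
The change of coordinates $(x,s)\mapsto(\bar x,-s)$ replaces $(\rho_L,\rho_R,\lambda)$ by $(\rho_R,\rho_L,-\lambda)$. The {\it twist} is the automorphism $\sigma(g)=\varepsilon^{\lambda(g)}g$ of $\hat G$. We call the factor {\it exceptional} if $\Gamma$ is non-cyclic and has a cyclic Sylow $2$-subgroup. Equivalently, $\s^3/\Gamma$ is a metacyclic prism manifold.

\begin{definition}(Standard isomorphisms)
Let $X,X'$ be irreducible and let $\phi:\fp(X)\to\fp(X')$ be an isomorphism.
\begin{itemize}
\item[(i)] Suppose $X,X'$ are aspherical. An isomorphism $\pi_1(X)\to\pi_1(X')$ which preserves the fundamental class in $H_4(\pi_1;\Z)$ has a canonical lift to $\fp$ (Lemma 4.1). We call $\phi$ {\it standard} if it is such a lift.
\item[(ii)] Suppose $X,X'$ are elliptic, and choose the coordinates so that $\lambda'\phi=\lambda$. We call $\phi$ {\it standard} if $\rho$ and $\rho'\phi$ lie in the same path component of $\operatorname{Hom}(\hat G,\Spin(4))$.
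\end{itemize}
\end{definition}

For arbitrary injective $X,X'$, an isomorphism $\phi:\fp(X)\to\fp(X')$ matches up the factors with non-cyclic fundamental group, and restricts to isomorphisms $\phi_v:\fp(X_v)\to\fp(X'_v)$ between them (Lemma 2.2). The factors with cyclic fundamental group are copies of $\s^1\times\s^3$. Here is the main result.

\begin{theorem}
Let $X,X'$ be injective $\s^1$-four-manifolds and let $\phi:\fp(X)\to\fp(X')$ be an isomorphism.
\begin{itemize}
\item[(1)] $\phi$ is induced by a diffeomorphism if and only if every $\phi_v$ is standard.
\item[(2)] $\phi$ is induced by a homeomorphism if and only if, for every $v$, either $\phi_v$ is standard, or $X_v$ is exceptional and $\phi_v\sigma$ is standard.
\end{itemize}
\end{theorem}

Theorem 1.4 is the combination of the next two theorems. The first plays the role of the Kneser-Milnor theorem. We call a homeomorphism {\it almost smooth} if it is a diffeomorphism outside tubular neighborhoods of finitely many disjoint circles, each of infinite order in $\pi_1$.

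\begin{theorem}
Let $X,X'$ and $\phi$ be as in Theorem 1.4.
\begin{itemize}
\item[(1)] If $\phi$ is induced by a homeomorphism (resp. a diffeomorphism), then every $\phi_v$ is induced by a homeomorphism (resp. an almost smooth homeomorphism).
\item[(2)] If every $\phi_v$ is induced by a homeomorphism (resp. a diffeomorphism), then so is $\phi$.
\end{itemize}
\end{theorem}

\begin{theorem}
Let $X,X'$ be irreducible and let $\phi:\fp(X)\to\fp(X')$ be an isomorphism.
\begin{itemize}
\item[(1)] If $\phi$ is standard, it is induced by a diffeomorphism. If $\phi$ is induced by an almost smooth homeomorphism, it is standard.
\item[(2)] $\phi$ is induced by a homeomorphism if and only if either $\phi$ is standard, or $X$ is exceptional and $\phi\sigma$ is standard.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
(1) Theorem 1.5 of \cite{Ch} recovers the splitting of $\pi_1(X)$ given by a fiber-sum decomposition. Theorem 1.5 above recovers the factors as manifolds, and it needs no hypothesis on the group or on the graph of the splitting. For earlier homotopy and homeomorphism classifications of circle bundles over $3$-manifolds, see Hillman \cite{Hi}.

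(2) The exceptional groups are known from dimension three. Hendriks \cite{He} determined when the twist along a $2$-sphere is homotopic to the identity. For sums of metacyclic prism manifolds it is homotopic but not isotopic to the identity (Friedman-Witt \cite{FW}), and it is topologically pseudo-isotopic to the identity (Kwasik-Schultz \cite{KS2}). We use the last result only to construct homeomorphisms. The smooth classification and the bound $2^k$ do not depend on it.

(3) We do not treat Chen's second question, which concerns the ordinary Seiberg-Witten invariant.

\medskip

We add a few words on the methods. The group theory comes from the deformation spaces of Forester \cite{Fo} and Guirardel-Levitt \cite{GL}. The use of $h$-cobordisms and signature invariants for the elliptic factors follows the three-dimensional work of Turaev \cite{Tu} and Kwasik-Schultz \cite{KS1}. The main difficulty is to show that the twist of an exceptional factor is not induced by an almost smooth homeomorphism. For this we use Nakamura's $\Pin^-(2)$-monopole equations \cite{N}. The degree of the corresponding monopole map was introduced by Miyazawa \cite{Mi}, and its absolute value has had many applications, see e.g. \cite{KPT}. On our elliptic manifolds the absolute value is $1$, and the information lies in the sign. The degree orients a determinant line, and a Koszul complex lets us compare these orientations for eight flat bundles. The excision argument in Section 5 is a version of Bauer's permutation of necks \cite{Ba}.

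The paper is organized as follows. Section 2 sets up the decompositions. Theorem 1.5 is proved in Section 3. Section 4 reduces Theorem 1.6 to a statement in gauge theory, which is proved in Section 5. Section 6 contains the proofs of Theorems 1.1 and 1.2.

\section{Background and preliminary lemmas}

Let $X$ be an oriented $4$-manifold with spin universal cover $\tilde X$, and let $G=\pi_1(X)$. Then $\hat G=\fp(X)$ acts on the spinor bundles of $\tilde X$, with $\varepsilon$ acting as $-1$. The class $w_G\in H^2(G;\Z_2)$ of the extension $\hat G$ pulls back to $w_2(X)$. Since $\pi_1SO\cong\pi_1 STOP$, the group $\hat G$ is also determined by the tangent microbundle. It is therefore functorial for orientation-preserving open topological embeddings. Reversing the last vector of a frame identifies $\fp(-X)$ with $\fp(X)$.

Suppose a self-homeomorphism of $X$ induces $g\mapsto\varepsilon^{x(g)}g$, where $x\in H^1(G;\Z_2)$. Its mapping torus $Z$ has fundamental group $G\times\Z$, and the generator of $\Z$ acts on $\hat G$ by this automorphism. So if $y\in H^1(Z;\Z_2)$ is the class pulled back from the circle, then
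\begin{equation}\label{w2}
w_2(Z)=w_G+x\cup y .
\end{equation}

A {\it tube} in $X$ is an orientation-preserving embedding of $\s^1\times D^3$. It determines a conjugacy class in $\hat G$, and changing its framing multiplies the class by $\varepsilon$. By general position, a finite family of disjoint tubes is determined up to isotopy by these classes. The {\it sum} along two tubes is formed by deleting their interiors and gluing the boundaries by a fixed reflection of $\s^2$. In $\fp$ of the sum, the classes of the two tubes are identified. Summing with $\s^1\times\s^3$ along a tube which generates $\pi_1(\s^1\times\s^3)$ does not change a manifold, whichever framing is used.

Now let $X$ be an injective $\s^1$-four-manifold. Its universal cover is the product of $\R$ with a $3$-manifold, hence spin. By \cite[Theorem 1.4]{Ch}, $X$ is a sum of irreducible $\s^1$-four-manifolds $X_v$ along tubes around orbits, in the pattern of a finite graph. We fix one such decomposition. Let $T$ be its Bass-Serre tree, with vertex groups $G_v=\pi_1(X_v)$ and infinite cyclic edge groups $G_e$. By van Kampen's theorem $\hat G_v=\fp(X_v)$. The class $h$ of a principal orbit is central in $G$ and generates a subgroup of finite index in each $G_e$. The tree is {\it reduced}: if $e$ joins $v$ to $w$ and $G_e=G_v$, then $v$ and $w$ lie in the same orbit. The group $G_v/\langle h\rangle$ is the fundamental group of the irreducible orbifold $Y_v=X_v/\s^1$. By geometrization \cite{BLP,DL}, either $\tilde Y_v=\R^3$, or $\tilde Y_v=\s^3$ and the action on it is linear.

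\begin{lemma}
If $\tilde Y_v=\R^3$ then $X_v$ is aspherical. If $\tilde Y_v=\s^3$ then $X_v$ is elliptic, and the action is by translation of $\R$. If $A\subset G_v$ is a cyclic subgroup containing $h$, then $\tilde X_v/A$ is diffeomorphic to $\s^1\times\R^3$ or $\s^1\times\s^3$.
\end{lemma}

\begin{proof}
The map $\tilde X_v\to\tilde Y_v$ is a principal $\R$-bundle. Let $A\subset G_v$ be any subgroup containing $\langle h\rangle$ with finite index. The transfer gives a homomorphism $\lambda:A\to\R$ with $\lambda(h)=1$. Averaging over $A/\langle h\rangle$, we find a trivialization $\tilde X_v=\tilde Y_v\times\R$ in which $A$ acts diagonally, by $\lambda$ on $\R$. If $\tilde Y_v=\s^3$, take $A=G_v$ and rescale $\lambda$. If $A$ is cyclic, then $\tilde X_v/A$ is the mapping torus of an orientation-preserving diffeomorphism of $\R^3$ or $\s^3$.
\end{proof}

Let $e,f$ be edges of $T$ at a vertex $v$, in different orbits of unoriented edges, with $G_e\subset G_f$. The {\it slide} of $e$ across $f$ moves the endpoint $v$ of $e$ to the other end of $f$, equivariantly.

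\begin{lemma}
Let $T,T'$ be the trees of two injective $\s^1$-four-manifolds whose fundamental groups are identified with $G$, and suppose $G\not\cong\Z^2$. Then $T$ and $T'$ are related by a finite sequence of slides. In particular they have the same vertex groups.
\end{lemma}

\begin{proof}
Suppose a central element is hyperbolic in $T'$. Then $T'$ is its axis and $G$ acts by translations. As $T'$ is reduced, $G$ is an extension of $\Z$ by an edge group, and this extension is central because the edge group contains $h'$. This gives $G\cong\Z^2$. So central elements are elliptic, and they act trivially on $T'$ by minimality.

In particular $G_v/\langle h\rangle$ acts on $T'$ with finite edge groups. This group is finite or one-ended, so it fixes a vertex. By symmetry, $T$ and $T'$ have the same elliptic subgroups. No edge group properly contains a conjugate of itself, because it contains the central subgroup $\langle h\rangle$ with finite index. Hence the deformation space of $T$ is trivial, dihedral, or non-ascending in the sense of \cite{GL}. In the first two cases it contains only one reduced tree, and in the third any two reduced trees are related by slides \cite[Proposition 3.10 and Theorem 7.2]{GL}.
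\end{proof}

A non-cyclic vertex group fixes only one vertex, so it is its own normalizer. Thus the isomorphisms $\phi_v$ of the introduction are well defined up to conjugation.

If $G\cong\Z^2$, then $X$ is the sum of one copy of $\s^1\times\s^3$ with itself along two generating tubes, so it is an $\s^2$-bundle over $T^2$. Both bundles occur. The nontrivial one is $(T^2\times\s^2)/(\Z_2\times\Z_2)$, where the group acts by translations on $T^2$ and effectively by rotations on $\s^2$. (This example should be added to Theorem 4.3(2) in the arXiv version of \cite{Ch}. We do not use that statement.)

Finally we recall some facts about finite subgroups $\Gamma\subset SO(4)$ acting freely on $\s^3$, cf. \cite[\S4]{Sc}. At least one of $\rho_L(\hat\Gamma)$, $\rho_R(\hat\Gamma)$ is cyclic, and both are if and only if $\Gamma$ is cyclic. The Sylow $2$-subgroup of $\Gamma$ is cyclic or generalized quaternion. In the exceptional case the non-cyclic image is $D^*_{4n}$ with $n\geq3$ odd.

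\section{Fiber-sum decompositions and the framed fundamental group}

This section proves Theorem 1.5. Throughout, we identify $\fp(X)$ and $\fp(X')$ with one group $\hat G$ by means of $\phi$.

\pf{Theorem 1.5(1)}

Let $F:X\to X'$ induce $\phi$, and let $G_v=G'_v$ be a non-cyclic vertex group. Then $F$ lifts to a homeomorphism $U\to U'$ between the covers with fundamental group $G_v$. Let $K$ be the complement of the open tubes in $X_v$. It lifts to $U$, and $\fp(K)=\hat G_v$.

We claim that every compact subset of $U'$ has a neighborhood which embeds smoothly in $X'_v$, compatibly with the identifications of the framed fundamental groups with $\hat G_v$. Indeed, $U'$ is assembled from covers of the pieces of $X'$ in the pattern of the tree $T'/G_v$, rooted at $v$. The piece over a vertex $w\neq v$ is obtained from $\tilde X'_w/A$, where $A=G_v\cap G'_w$, by deleting a locally finite family of tubes. The group $A$ fixes the edge from $w$ toward the root. So it is cyclic, it contains $h'$, and it is generated by the tube facing the root. By Lemma 2.1, $\tilde X'_w/A$ is an open subset of $\s^1\times\s^3$ with the same fundamental group. A compact set meets finitely many pieces and tubes. It therefore lies in a finite iterated sum of $X'_v$ with copies of $\s^1\times\s^3$, each attached along a generating tube. This sum is $X'_v$, which proves the claim.

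We obtain an embedding $f:K\to X'_v$ with bicollared boundary which induces $\phi_v$. It is smooth if $F$ is. Let $V$ be a component of the closure of the complement of $f(K)$. Now $f$ is an isomorphism on $\pi_1$, and the boundary components of $K$ are $\pi_1$-injective. By van Kampen's theorem, $\partial V$ is a single copy of $\s^1\times\s^2$, and $\pi_1(\partial V)\to\pi_1(V)$ is an isomorphism. Hence $\chi(V)=b_2(V)\geq0$. The sum of these Euler characteristics over all components is $\chi(X'_v)-\chi(K)=0$, so each of them vanishes.

Thus $V\cup(\s^1\times D^3)$ is a closed orientable manifold with $\pi_1=\Z$ and $\chi=0$. It is homeomorphic to $\s^1\times\s^3$ by \cite[Theorem 10.7A]{FQ}, and the Mayer-Vietoris sequence in the universal cover shows that $V\simeq\s^1$. So $f$ extends over the corresponding tube of $X_v$ to a homotopy equivalence $\s^1\times D^3\to V$. By \cite[Theorem 11.5]{FQ} this is homotopic rel boundary to a homeomorphism. We have extended $f$ to a homeomorphism $X_v\to X'_v$, which is almost smooth if $F$ is a diffeomorphism. \qed

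\pf{Theorem 1.5(2)}

We first arrange that $T=T'$ as $G$-trees. For this purpose we allow decompositions along arbitrary tubes, not only tubes around orbits.

A slide of $e$ across $f$ at $v$ can be realized in $X$. Indeed, in $\tilde X_v/G_e$ the circle of $e$ and a finite cover of the circle of $f$ both generate the fundamental group, so they are homotopic. Project this homotopy to $X_v$ and make it an isotopy which moves the tube of $e$ into a collar of the tube of $f$. In $X$ we may then push the tube of $e$ through the neck $\s^1\times\s^2$ of $f$. The result is a decomposition of the same manifold, with the same factors and the same subgroups $\hat G_w$, whose tree is the slide of $T$. By Lemma 2.2 we can thus reach $T=T'$ if $G\not\cong\Z^2$.

If $G\cong\Z^2$, every automorphism of $G$ is induced by an orientation-preserving diffeomorphism of the $\s^2$-bundle $X$. (Lift a diffeomorphism of $T^2$, and compose with the fiberwise antipodal map if necessary.) Composing $\phi$ with such a map, we again get $T=T'$.

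For each orbit of vertices choose $f_v:X_v\to X'_v$, a diffeomorphism or a homeomorphism as the case may be, which induces the identity of $\hat G_v$. If $G_v$ is non-cyclic it exists by hypothesis. If $G_v$ is cyclic, both factors are $\s^1\times\s^3$, and every automorphism of $\fp(\s^1\times\s^3)$ is induced by a diffeomorphism. A homeomorphism can be made smooth near the tubes by an isotopy \cite[Theorem 8.1A]{FQ}.

For each edge $e$, the two tubes of $e$ in $X$ represent a lift to $\hat G$ of a generator of $G_e$, and so do those in $X'$. Reversing the direction of both tubes in $X'$, or changing both framings, does not alter $X'$. So we may assume that the two lifts are equal.

Let $\tilde f_v$ be the $G_v$-equivariant lift of $f_v$ which induces the identity of $\hat G_v$. Each edge $e$ at $v$ corresponds to a $G_e$-invariant line in $\tilde X_v$, and to another in $\tilde X'_v$. The image of the first under $\tilde f_v$ is $G_e$-equivariantly homotopic to the second. Projecting these homotopies and using general position, we isotope $f_v$ so that $\tilde f_v$ carries the line of $e$ to the line of $e$, for all $e$. The framings then agree, so we may assume that $f_v$ matches the tubes.

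The maps $f_v$ now glue to a map $F:X\to X'$ which induces the identity on $G$ and on each $\hat G_v$. On $\hat G$ it induces $g\mapsto\varepsilon^{x(g)}g$ for some $x\in H^1(G;\Z_2)$ which vanishes on all vertex groups. Such a class is a sum of classes dual to necks. Let $R_s$ be the loop of rotations of $\s^2$ about an axis. The diffeomorphism $(z,p,s)\mapsto(z,R_sp,s)$ of a neck $\s^1\times\s^2\times[0,1]$ acts trivially on $G$, and it acts on $\hat G$ by the class dual to the neck. Composing $F$ with such diffeomorphisms makes $x=0$. \qed

\section{Irreducible factors}

We begin with the aspherical case, which is the following lemma.

\begin{lemma}
Let $X,X'$ be irreducible and aspherical. Every isomorphism $\pi_1(X)\to\pi_1(X')$ which preserves the fundamental class is induced by a diffeomorphism. All homeomorphisms which induce it give the same lift to $\fp$.
\end{lemma}

\begin{proof}
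The first statement is \cite[Theorem 1.6(1)]{Ch}. For the second, let a self-homeomorphism of $X$ induce $g\mapsto\varepsilon^{x(g)}g$. Its mapping torus is aspherical, hence homotopy equivalent to $X\times\s^1$ compatibly with the fundamental groups. Since $w_2$ is a homotopy invariant, \eqref{w2} gives $x=0$.
\end{proof}

For the rest of this section $X$ and $X'$ are elliptic, and the coordinates are chosen so that $\lambda'\phi=\lambda$. We put $M=\s^3/\Gamma$, so that $X$ is a mapping torus of $M$, and we choose $t\in G$ with $\lambda(t)=1$.

\begin{lemma}
(1) A standard isomorphism is induced by a diffeomorphism.

(2) The twist $\sigma$ is standard if and only if $\Gamma$ is cyclic.

(3) If $\phi$ is induced by a homeomorphism, then $\phi$ or $\phi\sigma$ is standard.
\end{lemma}

\begin{proof}
Along a path in $\operatorname{Hom}(\hat G,\Spin(4))$ the restriction to the finite group $\hat\Gamma$ changes only by conjugation. So a path from $\rho$ to $\rho'\phi$, together with $\lambda$, gives a smooth family of free cocompact actions of $G$ on $\s^3\times\R$. The quotients form a fiber bundle over the interval, which proves (1).

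The homomorphisms which agree with $\rho$ on $\hat\Gamma$ are given by $\hat t\mapsto\rho(\hat t)c$, where $c$ lies in the centralizer $C$ of $\rho(\hat\Gamma)$. The homomorphism $\rho\sigma$ corresponds to $c=(-1,-1)$. If $\Gamma$ is cyclic, $C$ is connected. Otherwise, say $\rho_L(\hat\Gamma)$ is non-cyclic. Then $C$ is the product of $\{\pm1\}$ with a connected group, and conjugation by $C$ does not change the first coordinate of $c$. So up to conjugation there are exactly two components, those of $\rho$ and $\rho\sigma$. This proves (2). It also reduces (3) to showing that $\rho$ and $\rho'\phi$ are conjugate on $\hat\Gamma$.

A homeomorphism inducing $\phi$ lifts to an end-preserving homeomorphism $F:M\times\R\to M'\times\R$. For large $s$, the region $W$ between $M'\times 0$ and $F(M\times s)$ is a topological $h$-cobordism. Linear lens spaces which are $h$-cobordant, compatibly with an identification of their fundamental groups, come from isomorphic representations (Atiyah-Bott \cite[\S7]{AB}, Milnor \cite[\S12]{Mil}). The proof uses only the signature invariants of free actions, which are invariants of topological $h$-cobordism \cite[\S14B]{W}. Apply this to the covers of $W$ given by the cyclic subgroups of $\Gamma$. We find that the two representations of $\Gamma$ on $\R^4$ have the same character, so they are conjugate in $O(4)$.

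The degrees of any two $\Gamma$-equivariant maps between the two spheres are congruent modulo $|\Gamma|$, and $W$ provides a map of degree $1$. So the conjugating element lies in $SO(4)$ if $|\Gamma|>2$. If $|\Gamma|\leq2$ it can clearly be chosen there.

We may now assume that $M'=M$, and that $F$ acts on $\hat\Gamma$ by $g\mapsto\varepsilon^{x(g)}g$. We must show that $x=0$. Glue the two ends of $W$ by $F$ to get a closed topological $4$-manifold $Z$. As in \eqref{w2}, $w_2(Z)=x\cup y$. On the other hand, $Z$ is homotopy equivalent to the mapping torus of a degree one self-map of $M$ which induces the identity on $\pi_1$. By obstruction theory such a map is homotopic to the identity. Hence $Z\simeq M\times\s^1$ and $w_2(Z)=0$, so $x=0$.
\end{proof}

It remains to decide when the twist is induced by a homeomorphism. The next lemma is an analogue of Hendriks' obstruction \cite{He}.

\begin{lemma}
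If the Sylow $2$-subgroup $Q$ of $\Gamma$ is generalized quaternion, then $\sigma$ is not induced by a homeomorphism.
\end{lemma}

\begin{proof}
Otherwise let $Z$ be the mapping torus of such a homeomorphism. By \eqref{w2}, $w_2(Z)=w_G+\lambda\cup y$. We have $H^3(\Gamma;\Z_2)=\Z_2$, and the generator is nonzero on $[M]$. By the Wang sequence it extends to a class $b\in H^3(G;\Z_2)$. Wu's formula gives
$$
\langle Sq^2b+w_G\cup b,[Z]\rangle=\langle\lambda\cup y\cup b,[Z]\rangle=\langle b,[M]\rangle=1 .
$$
Since $H_4(\Gamma;\Z)=0$, the image of $[Z]$ in $H_5(G;\Z)$ comes from $H_5(\Gamma;\Z)$. So $Sq^2b+w_G\cup b$ is nonzero on $\Gamma$, and hence on $Q$. But $w_G$ vanishes on $\Gamma$, because $M$ is spin. Also $H^3(Q;\Z_2)$ is spanned by products of classes of degree one, and any product of four such classes is zero. So $Sq^2b$ vanishes on $Q$, a contradiction.
\end{proof}

\begin{lemma}
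If $X$ is exceptional, then $\sigma$ is induced by a homeomorphism.
\end{lemma}

\begin{proof}
We use the theorem of Kwasik and Schultz \cite{KS2}: {\it the twist along the separating sphere in a connected sum of two metacyclic prism manifolds is topologically pseudo-isotopic to the identity.} Let $N=M\#M$, with punctured summands $M_1,M_2$. Let $P$ be a homeomorphism of $N\times I$ which is the identity on $N\times0$ and the sphere twist on $N\times1$. It is the identity on $M_i\times\partial I$. Since $\Gamma*\Gamma$ has trivial center, it preserves the homotopy classes of vertical arcs over $M_i$.

Fix a spin structure on $N\times I$, and lift $P$ to it so that the lift is the identity over $N\times0$. A spin lift of the sphere twist is $+1$ over one summand and $-1$ over the other. Say our lift is $-1$ over $M_1\times1$.

Now lift $P$ to the cover with fundamental group $\pi_1(M_1)$. Every compact subset of this cover of $N$ embeds in $M$, extending the inclusion of $M_1$, because the other pieces are punctured $3$-spheres. We get an embedding $M_1\times I\to M\times I$ which is the inclusion at both ends. Its complement is simply connected, has boundary $\s^3$ and has $\chi=1$, so it is a $4$-ball \cite{FQ}. The embedding therefore extends to a homeomorphism of $M\times I$ rel boundary. This preserves the homotopy classes of vertical arcs, and its spin lift has opposite signs at the two ends. Inserted in a collar of the fiber $M\subset X$, it fixes $\hat\Gamma$ and sends $\hat t$ to $\varepsilon\hat t$.
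\end{proof}

\pf{Theorems 1.6 and 1.4}

The aspherical case of Theorem 1.6 is Lemma 4.1. In the elliptic case, standard isomorphisms are induced by diffeomorphisms by Lemma 4.2(1). Suppose a homeomorphism $f$ induces a non-standard $\phi$. By Lemma 4.2, $\Gamma$ is non-cyclic and $\phi\sigma$ is induced by a diffeomorphism $g$. Then $g^{-1}f$ induces $\sigma$, so $X$ is exceptional by Lemma 4.3. By Theorem 5.1 below, $f$ is not almost smooth. Lemma 4.4 gives the remaining implication of Theorem 1.6(2). Theorem 1.4 follows from Theorems 1.5 and 1.6. \qed

\section{Non-smoothability of the twist}

The purpose of this section is to prove the following.

\begin{theorem}
If $X$ is exceptional, then $\sigma$ is not induced by an almost smooth homeomorphism.
\end{theorem}

Section 5.1 orients certain determinant lines, and Section 5.2 uses these orientations to define a sign $\delta$. Section 5.3 shows that almost smooth homeomorphisms preserve $\delta$. Section 5.4 shows that the twist changes it.

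\subsection{A canonical orientation}

Let $Z$ be an elliptic manifold, with an arbitrary Riemannian metric. Let $\alpha:\fp(Z)\to Sp(n)$ be a homomorphism with $\alpha(\varepsilon)=-1$. The tensor product over the quaternions of $\alpha$ with the spinor bundles of $\tilde Z$ descends to a pair of real vector bundles on $Z$. Between them there is a real Dirac operator $D_\alpha$. Its complexification is the Dirac operator twisted by $\alpha$, viewed as a complex representation of dimension $2n$. It has index $0$, since $Z$ has signature $0$.

Suppose that $\alpha$ takes values in $\Pin(2)=\s^1\cup j\s^1\subset Sp(1)$. Let $\ell$ be the flat real line bundle given by the action of $\Pin(2)$ on its Lie algebra. A form $a\in\Omega^1(Z;\ell)$ can be added to the flat connection. If $(D_\alpha+a)\psi=0$, the Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
\tfrac12\Delta|\psi|^2+|\nabla_a\psi|^2+\tfrac14\scal|\psi|^2+\langle d^+a,q(\psi)\rangle=0 .
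\end{equation}
Here $q(\psi)\in\Omega^+(Z;\ell)$ is the usual quadratic term, normalized by this identity, so that $|q(\psi)|=c_0|\psi|^2$ for a constant $c_0>0$.

Choose a compact set $V\subset Z$ and $s_0>0$ such that $\scal\geq8s_0$ outside $V$. Choose a smooth function $\beta:Z\to[0,1]$ equal to $1$ on $V$. Finally, choose a linear operator $B$, from $\ell$-valued self-dual forms supported in $\operatorname{supp}\beta$ to $\Omega^1(Z;\ell)$, which is bounded $L^2_k\to L^2_{k+1}$ for all $k\geq 0$. For $\psi\in L^2_3$ put
$$
\Phi(\psi)=D_\alpha\psi+B(\beta q(\psi))\psi,\qquad e(\psi)=(d^+B-1)(\beta q(\psi)).
$$
Then $\Phi:L^2_3\to L^2_2$ is an odd map and a compact perturbation of $D_\alpha$. If $\Phi(\psi)=0$ and $c_0|e(\psi)|\leq s_0$ everywhere, then integration of \eqref{weitz} gives
\begin{equation}\label{bound}
s_0\|\psi\|_{L^2}^2+\tfrac12\|\beta q(\psi)\|_{L^2}^2\leq C_0 ,
\end{equation}
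where $C_0>0$ depends only on $s_0$ and the metric on $V$. Let
$$
\Omega=\{\psi:\|\beta q(\psi)\|_{L^2}<4\sqrt{C_0}\}.
$$
Call $B$ {\it admissible} if $c_0|e(\psi)|\leq s_0$ for all $\psi$ in the closure of $\Omega$. The admissible operators form a convex set. It contains every right inverse of $d^+$, and such inverses exist because all finite covers of $Z$ have $b_2=0$.

Let $B$ be admissible. By \eqref{bound}, $\Phi$ has no zeros on $\partial\Omega$, and its zeros in $\Omega$ are bounded in $L^2$. They satisfy $\Delta|\psi|^2\leq C|\psi|^2$ by \eqref{weitz}, so they are bounded in $L^\infty$. By elliptic bootstrapping they form a compact set. Hence an orientation of the determinant line $\det D_\alpha$ defines a Leray-Schauder degree of $\Phi$ on $\Omega$. This degree is odd by Borsuk's theorem.

The {\it canonical orientation} of $\det D_\alpha$ is the one for which the degree is positive. It is independent of the choices, since we can deform $B$ linearly to a right inverse of $d^+$, and then deform $\beta$ to $1$. Taking $\beta=1$, we see that it varies continuously with the metric. If $\scal>0$ we can take $\beta=0$, and then it is the tautological orientation of the invertible operator $D_\alpha$. For a direct sum of $\Pin(2)$-representations we use the product of the maps $\Phi$.

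\subsection{The sign $\delta$}

Suppose that an almost smooth homeomorphism $f:X\to X$ induces $\sigma$. We may assume that $\rho_L(\hat\Gamma)=D^*_{4n}$. Let $p$ be a prime dividing $n$, and let $\zeta=e^{2\pi i/p}$. The commutator subgroup of $\rho(\hat\Gamma)$ is $\Z_n\times1$. So there is an element $z\in\hat\Gamma$ with $\rho(z)=(\zeta,1)$, and $\langle z\rangle$ is normal in $\hat G$. In particular $\rho_L(\hat G)\subset\Pin(2)$.

Let $P$ be a Sylow $2$-subgroup of the finite group $\rho(\hat G)$. For a large integer $N$ put
$$
\hat H=\{g\in\hat G:\ \rho(g)\in P,\ \ p^N\mid\lambda(g)\}.
$$
The subgroup $\langle z\rangle\rtimes\hat H$ contains $\varepsilon$ and has odd index. So $f$ lifts to the corresponding cover, and there it again induces the twist.

Let $c$ be one of the circles of $f$, so that $\lambda(c)\neq0$. A component of its preimage represents a conjugate $g$ of a power $\hat c^{\,l}$, with $p^N\mid l\lambda(c)$. If $N$ is large, $\rho(g)$ has order prime to $p$, and so $g$ is conjugate into $\hat H$ by a power of $z$. We replace $X$ by this cover. We may then assume:
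\begin{itemize}
\item[(a)] $\hat G=\langle z\rangle\rtimes\hat H$, and $\rho(\hat H)$ is a $2$-group;
\item[(b)] the class of each tube of $f$ is conjugate into $\hat H$;
\item[(c)] $\Gamma=\Z_p\rtimes\langle x\rangle$, where $x\in H$ has order $2r$, $r$ is a power of $2$, and $\rho_L(\hat x)\in j\s^1$.
\end{itemize}

For $m\in\Z/p$ define $\alpha_m:\hat G\to\Pin(2)$ by $\alpha_m(z)=\zeta^m$ and $\alpha_m|_{\hat H}=\rho_L$. Let $G$ act on $\s^5\subset\C^3$ as follows. The element $z$ acts by $\operatorname{diag}(\zeta^{d_1},\zeta^{d_2},\zeta^{d_3})$, where $(d_1,d_2,d_3)=(1,2,r)$. An element of $H$ acts trivially if $\rho_L$ sends it to $\s^1$, and by complex conjugation otherwise. For $I\subset\{1,2,3\}$ put $d_I=\sum_{i\in I}d_i$. Fix $m$, to be chosen in Lemma 5.3, and set
$$
\alpha^{ev}=\bigoplus_{|I|\ \rm even}\alpha_{m+d_I},\qquad \alpha^{odd}=\bigoplus_{|I|\ \rm odd}\alpha_{m+d_I}.
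$$
For $\xi\in\s^5$, the Koszul operator $\kappa(\xi)=\xi\wedge+(\xi\wedge)^*:\Lambda^{ev}\C^3\to\Lambda^{odd}\C^3$ is a unitary $4\times4$ matrix with entries $0,\pm\xi_i,\pm\bar\xi_i$. We regard it as an element of $Sp(4)$. It satisfies
$$
\kappa(g\xi)=\alpha^{odd}(g)\,\kappa(\xi)\,\alpha^{ev}(g)^{-1},\qquad g\in\hat G .
$$

Let $Z$ be an elliptic manifold with a {\it marking}, that is, an isomorphism $\fp(Z)\cong\hat G$. Since $\s^5$ is $4$-connected, there is a $G$-equivariant map $\tilde Z\to\s^5$, unique up to equivariant homotopy. Pulling back $\kappa$, we identify the bundles on $\tilde Z$ given by $\alpha^{ev}$ and $\alpha^{odd}$, equivariantly. Let $\nabla_\nu$, $0\leq\nu\leq1$, be the linear path between their flat connections. It gives a path of real Dirac operators on $Z$ from $D_{\alpha^{ev}}$ to $D_{\alpha^{odd}}$.

Put $\delta(Z)=1$ if this path carries one canonical orientation to the other, and $\delta(Z)=-1$ otherwise. The sign depends only on the marked smooth manifold $Z$. In computing it we may replace $\kappa$ by any equivariantly homotopic map $\tilde Z\to Sp(4)$.

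Write $Z$ for $X$ with the identity marking, and $Z_0$ for $X$ with the marking $\sigma$. Then $f:Z_0\to Z$ preserves the markings. Theorem 5.1 follows from the next two lemmas, which contradict each other.

\subsection{Excision}

\begin{lemma}
$\delta(Z)=\delta(Z_0)$.
\end{lemma}

\begin{proof}
Write $Z_0=K\cup V_0$, where $V_0$ is the union of the tubes of $f$. Identifying $K$ with $f(K)$, we have $Z=K\cup V$. Here $V$ is a smooth manifold homeomorphic to $V_0$.

The tubes have codimension three. So by Gromov-Lawson \cite{GrL}, $Z_0$ has a metric of positive scalar curvature which is a product near $\partial K$. Extend its restriction to $K$ arbitrarily over $V$, as a product near $\partial V$. In both manifolds insert a neck $[0,L]\times\partial K$, with $s=0$ on the side of $V$ or $V_0$. The constant $s_0$ can be chosen independently of $L$.

By (b), the representations $\alpha_{m+d_I}$ are all conjugate in $\Pin(2)$ on each component of $V$. So over $V$ and the neck there is a flat isomorphism from $\alpha^{ev}$ to $\alpha^{odd}$ which matches the summands and their $\Pin(2)$-structures. This region has the homotopy type of a union of circles, and $Sp(4)$ is connected and simply connected. So we can deform $\kappa$ to equal the flat isomorphism there. We transport it to $Z_0$ by $f$. The paths $\nabla_\nu$ on $Z$ and $Z_0$ now agree over $K$ and the neck, and they are constant over the neck, $V$ and $V_0$.

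On $Z_0$ we take $\beta=0$. On $Z$ we take $\beta=1$ on $V$, with support in $V\cup\{s\leq1\}$. We claim that for large $L$ there is an admissible $B$ which takes values in forms supported in $V\cup\{s\leq L-2\}$.

To see this, attach half-infinite cylinders to $V$. Consider $d^+:L^2_1\to L^2$ on $\ell$-valued forms, with a small exponential weight $e^{\mu s}$, $\mu>0$. It has closed range. Its cokernel consists of bounded closed self-dual forms, each asymptotic to $ds\wedge\eta+*\eta$ for a harmonic $1$-form $\eta$ on $\partial V$, cf. \cite[I, \S4]{APS}. Since $H^2(V;\ell)=0$, we have $\eta=0$. The form is then an $L^2$ harmonic form, and it vanishes for the same reason. So $d^+$ is onto.

For $\omega$ supported in $\operatorname{supp}\beta$, let $a$ be the solution of $d^+a=\omega$ of least weighted $L^2$ norm. It satisfies $d^*(e^{2\mu s}a)=0$, so elliptic estimates give $|a|\leq Ce^{-\mu s}\|\omega\|_{L^2}$ for $s\geq2$. Let $B\omega$ be $a$, cut off between $s=L-3$ and $s=L-2$. Then $|(d^+B-1)\omega|\leq Ce^{-\mu L}\|\omega\|_{L^2}$. As $C_0$ is independent of $L$, the claim follows.

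Now consider $Z\sqcup Z_0$, with the connection $\nabla_\nu$ on $Z$ and $\nabla_1$ on $Z_0$. Over $[L-1,L]\times\partial K$, a spinor on $Z\sqcup Z_0$ is a section of a fixed flat spinor bundle tensored with $\R^2$. Give this $\R^2$ a connection, depending only on $s$ and supported in this region, whose parallel transport across the region is rotation by an angle $\vartheta$. This connection is flat. We obtain Fredholm operators $D_{\nu,\vartheta}$ on a fixed space, parametrized by the rectangle $[0,1]\times[0,\pi/2]$.

For $\nu=0$ or $1$, add to $D_{\nu,\vartheta}$ the nonlinear terms defined by $\beta$ and $B$ on the four summands over $Z$. These terms do not meet the region of rotation, and all the linear connections are flat. So \eqref{weitz}, summed over the components, still holds, and it gives \eqref{bound} with $4C_0$ in place of $C_0$. Hence there are no zeros on the boundary of the product of the sets $\Omega$, and the zeros inside form a compact set as before. The degree therefore defines orientations of $\det D_{0,\vartheta}$ and $\det D_{1,\vartheta}$ which are continuous in $\vartheta$.

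Along the side $\vartheta=0$ these two orientations differ by $\delta(Z)$. At $\vartheta=\pi/2$ a gauge transformation removes the rotation and interchanges $V$ and $V_0$. (One of the two gluings acquires a factor $-1$, which is harmless because $\Phi$ is odd.) So this side is the family given by $\nabla_\nu$ on $Z_0$ and $\nabla_1$ on $Z$, and along it the orientations differ by $\delta(Z_0)$. The determinant line bundle over the rectangle is trivial, so the two signs agree.
\end{proof}

\subsection{A spectral flow computation}

\begin{lemma}
For a suitable choice of $m$, $\delta(Z)=-\delta(Z_0)$.
\end{lemma}

\begin{proof}
Give $X$ the locally product metric. It has positive scalar curvature, so the canonical orientations are the tautological ones.

The action of $G$ on $\s^5$ factors through the finite image of $G$ in $SO(4)$. The stabilizers of this finite group on $\s^3$ meet $\Z_p$ trivially. So they are conjugate into the image of $H$, and they fix a $2$-sphere in $\s^5$. The non-free locus in $\s^3$ has dimension at most $1$. By obstruction theory there is a smooth equivariant map $\s^3\to\s^5$. We use its composition with the projection $\s^3\times\R\to\s^3$, for both markings.

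On $M\times\R$ the path of operators is then $\partial_s+A_\nu$, where $A_\nu$ is a path of real self-adjoint Dirac operators on $M$. The element $\hat t$ acts on spinors over $M$ by an orthogonal operator $U$ of finite order, which commutes with $A_\nu$. Spinors on $Z$ are spinors on $M\times\R$ with $\psi(s+1)=U\psi(s)$. For $Z_0$ the operator $U$ is replaced by $-U$.

By Fourier expansion, $\partial_s+A_\nu$ is invertible on the orthogonal complement of the spinors which are independent of $s$. So $\delta(Z)$ is the parity of the spectral flow of $A_\nu$ on $\ker(U-1)$, and $\delta(Z_0)$ is the parity of the spectral flow on $\ker(U+1)$. The remaining isotypic components of $U$ carry complex structures which commute with $A_\nu$, so their spectral flow is even. Thus
$$
\delta(Z)\delta(Z_0)=(-1)^{\mathrm{SF}},
$$
where $\mathrm{SF}$ is the total spectral flow of $A_\nu$. We can compute it after complexifying.

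By the Atiyah-Patodi-Singer theorem \cite{APS}, $\mathrm{SF}$ is, up to sign, half the difference of the eta invariants at the two ends, plus the integral over $M$ of a Chern-Simons form. On $\s^3$ this form is pulled back from $\s^5$. It is closed on $\s^5$, because both connections are flat. So it is exact, and its integral is zero. The equivariant index theorem on the $4$-ball (cf. \cite{Do}) gives, with a sign independent of $\alpha$,
$$
\tfrac12\eta(A_\alpha)=\pm\frac1{|\Gamma|}\sum_{1\neq g\in\Gamma}\frac{\tr\alpha(\hat g)}{\tr\rho_L(\hat g)-\tr\rho_R(\hat g)} .
$$

For $g$ outside the subgroup $\Z_p\times\langle x^2\rangle$ we have $\tr\alpha_m(\hat g)=0$. Note that $\rho_L(\varepsilon\hat x^2)=1$. So the elements of this subgroup have lifts whose holonomies are, up to conjugation, the pairs $(u,v)$ of complex numbers with $u^p=v^r=1$. On such a lift $\alpha_m=u^m$. Taking the alternating sum over $I$ and using the symmetry $u\mapsto u^{-1}$, we get
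$$
\pm\mathrm{SF}=\frac1{pr}\sum_{u^p=1,\ u\neq1}u^m(1-u)(1-u^2)(1-u^r)\sum_{v^r=1}\frac1{u+u^{-1}-v-v^{-1}} .
$$
For $|u|<1$ the last summand equals $\frac{u}{1-u^2}\sum_{l\in\Z}u^{|l|}v^l$. So the inner sum is the rational function $r\,u(1+u^r)/\big((1-u^2)(1-u^r)\big)$, and
$$
\pm\mathrm{SF}=\frac1p\sum_{u^p=1}u^{m+1}(1-u)(1+u^r).
$$
This is the coefficient of $u^{-m-1}$ in the element $(1-u)(1+u^r)$ of $\Z[u]/(u^p-1)$. Modulo $2$ this element is $(1+u)^{r+1}$. It is nonzero, because $p$ is odd and so the ring $\mathbb F_2[u]/(u^p-1)$ is reduced. Hence $\mathrm{SF}$ is odd for some $m$.
\end{proof}

\section{Theorems 1.1 and 1.2}

We make two observations before turning to the examples. First, let $X_v$ be an elliptic factor with non-cyclic torsion subgroup $\Gamma$. Let $\tau_v:\hat G_v\to\R$ be the trace of that component of the holonomy which is non-cyclic on $\hat\Gamma$. It does not depend on the orientation. By the proof of Lemma 4.2(2), it is preserved by standard isomorphisms. So by Theorem 1.4(1), {\it a diffeomorphism of either orientation preserves the functions $\tau_v$.}

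Second, near an orbit of class $c$ an elliptic manifold has the form $(D^3\times\R)/\langle c\rangle$, where $c$ acts on $D^3$ by a rotation. The holonomy of $\hat c$ is conjugate to $(b,b)$, where $b\in\s^3$ is a lift of this rotation. Two such tubes with the same rotation can be glued equivariantly by the reflection of $D^3$ which reverses the axis. This gluing identifies the lifts $\hat c$ which have the same $b$. In particular, for principal orbits it identifies the lifts $\hat h$ with trivial holonomy.

\pf{Theorem 1.2}

The manifold $X^q$ is the sum of $\s^1\times M$ and an elliptic factor $E^q$ along principal orbits. Put $\omega=e^{2\pi i/8}$. Then $E^q$ is the quotient of $\s^3\times\R$ by the group generated by $a=(\operatorname{diag}(\omega,\omega^q),1)$ and $h=(\mathrm{id},2)$. For both values of $q$, the torsion subgroup is generated by $\gamma=a^2h^{-1}=(\operatorname{diag}(i,i),0)$. Choose lifts with $\rho(\hat\gamma)=(i,1)$, and with $\rho(\hat a)=(\omega,1)$ if $q=1$ and $\rho(\hat a)=(\omega^3,i)$ if $q=5$. Then the lift of $h$ with trivial holonomy is
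$$
\hat h=\hat a^2\hat\gamma^{-1}\quad(q=1),\qquad \hat h=\varepsilon\,\hat a^2\hat\gamma^{-1}\quad(q=5).
$$

The isomorphism $\fp(E^1)\to\fp(E^5)$ which fixes $\hat a$ and $\hat\gamma$ is standard, and it sends $\hat h$ to $\varepsilon\hat h$. The twist of $\s^1\times M$ also sends $\hat h$ to $\varepsilon\hat h$. Together they define an isomorphism $\fp(X^1)\to\fp(X^5)$. It is induced by a homeomorphism by Theorem 1.4(2).

Suppose there is a diffeomorphism $X^1\to X^5$, of either orientation. Since $h$ generates the center, $\hat h$ is sent to $\hat h^{\pm1}$ or $\varepsilon\hat h^{\pm1}$. On the factor $\s^1\times M$ we have $\tau(\hat h)=2$ and $\tau(\varepsilon\hat h)=-2$, so the image is $\hat h^{\pm1}$.

Now let $A^q\subset\fp(E^q)$ be generated by the squares, and by the elements of order $4$ on which $\rho_L$ or $\rho_R$ is trivial. Thus $A^q=\langle\hat a^2,\hat\gamma\rangle$, which does not contain $\varepsilon$. By Theorem 1.4(1), the diffeomorphism carries $A^1$ to a conjugate of $A^5$. But $\hat h$ is central, and it lies in $A^1$ and not in $A^5$. This is a contradiction. \qed

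\pf{Theorem 1.1}

A nontrivial finite subgroup of $\pi_1(X)$ fixes a unique vertex of $T$. So the nontrivial maximal finite subgroups are the torsion subgroups of the elliptic vertex groups, and $k$ is the number of exceptional factors.

For each injective $X'$ homeomorphic to $X$, choose a homeomorphism $X\to X'$, and orient $X'$ so that it preserves orientation. Record the set of factors of $X$ at which the induced isomorphism is not standard. By Theorem 1.4(2), it is a set of exceptional factors. Suppose $X'$ and $X''$ give the same set. Then the composite isomorphism $\fp(X')\to\fp(X'')$ is standard at every factor, so $X'$ and $X''$ are diffeomorphic by Theorem 1.4(1). This proves the bound $2^k$.

It remains to attain the bound for $k\geq1$. Let $n\geq3$ be odd and let $b=e^{\pi i/2n}$. Let $X_n$ be the quotient of $\s^3\times\R$ by the group generated by $D^*_{4n}$, acting by left multiplication, and by
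$$
c:(x,s)\mapsto(bx\bar b,s+1).
$$
This is an exceptional factor with $h=c^{2n}$. It has an orbit of class $c$, whose rotation angle is $\pi/n$. Let $\hat c$ be the lift with holonomy $(b,b)$.

Let $C_n^\pm\cong\s^1\times\s^3$ be the quotient of $\s^3\times\R$ by $t=(\operatorname{diag}(-1,\pm b),1)$. Here $h=t^{4n}$, and the orbit through $(1,0)\in\s^3$ has class $t^2$ and rotation angle $\pi/n$. The element $\hat t^{\,2}$ does not depend on the lift of $t$, and its holonomy is conjugate to $\mp(b,b)$. Form the equivariant sum of $X_n$ and $C_n^\pm$ along these two orbits. In the sum, $\hat t^{\,2}=\varepsilon\hat c$ for the sign $+$, and $\hat t^{\,2}=\hat c$ for the sign $-$. So on the factor $X_n$ we have
\begin{equation}\label{trace}
\tau(\hat t^{\,2})=\mp2\cos(\pi/2n)\neq0 .
\end{equation}

Take distinct odd integers $n_1,\dots,n_k\geq3$ and a sign for each. Join the corresponding sums in a chain, by summing $X_{n_i}$ with $X_{n_{i+1}}$ along principal orbits. This gives $2^k$ injective $\s^1$-four-manifolds, each with exactly $k$ exceptional factors.

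The twist of $X_{n_i}$ sends $\hat c$ to $\varepsilon\hat c$. It fixes $\hat h$, because $\lambda(h)=2n_i$ is even. So it extends, by the identity on the other vertex groups, to an isomorphism between the framed fundamental groups of two of these manifolds which differ only in the $i$-th sign. By Theorem 1.4(2), all $2^k$ manifolds are homeomorphic.

Finally, consider a diffeomorphism between two of them. By Lemma 2.2 their trees are related by slides. The edge groups $\langle c_i\rangle$ contain $\langle h\rangle$ with distinct indices $2n_i>1$, so only edges with group $\langle h\rangle$ can slide. After a conjugation, the diffeomorphism therefore carries the edge joining $X_{n_i}$ to $C_{n_i}^\pm$, together with its two vertex groups, to the corresponding edge. So it sends $\hat t_i^{\,2}$ to $\hat t_i^{\,\pm2}$. By \eqref{trace} the $i$-th signs agree, for every $i$. Hence the $2^k$ manifolds are pairwise non-diffeomorphic. \qed

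\end{document}
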